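\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\FQSym{\mathbf{FQSym}}
\def\Sym{\mathbf{Sym}}
\def\PBT{\mathbf{PBT}}
\def\G{\mathbf{G}}
\def\P{\mathbf{P}}
\def\B{{\bm B}}
\def\BB{{\mathbb B}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\Q{{\mathcal Q}}
\def\YS{\hat{\mathcal S}}
\def\st{\operatorname{st}}
\def\wt{\operatorname{wt}}
\def\ev{\operatorname{ev}}
\def\<{\langle}
\def\>{\rangle}

\title[Free Bell polynomials and Hall-Littlewood functions]
{Free Bell polynomials and noncommutative Hall-Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

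\begin{abstract}
Novelli, Thibon and Toumazet have obtained the dual immaculate basis from the
coefficients of their free Bell polynomials. We deform these polynomials by a
parameter $t$, show that the coefficients then yield the dual basis of the
noncommutative Hall-Littlewood functions of Berg, Bergeron, Saliola, Serrano
and Zabrocki, and expand them explicitly on the quasi-symmetric
Hall-Littlewood functions of an independent parameter $q$. The case $t=0$
proves the conjecture of Berg {\it et al.} that their functions indexed by
partitions are positive on the immaculate basis. We also settle two
conjectures of Allen, Hallam and Mason, one of them in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The monomial expansion of a Schur function is the case $q=1$ of a much finer
statement: its expansion on the Hall-Littlewood basis is again a sum over
Young tableaux, each one being weighted by a power of $q$, its charge
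\cite{LS,Mcd}. Several analogues of this situation have been found among
noncommutative symmetric functions and quasi-symmetric functions, see for
instance \cite{Hiv,NTW}.

The noncommutative Hall-Littlewood functions $\Q'_I(q)$ of Berg, Bergeron,
Saliola, Serrano and Zabrocki \cite{BBSSZ} have the particular feature of
projecting onto the classical ones. At $q=0$, they reduce to the immaculate
functions $\SG_I$. It is conjectured in \cite[Section 4]{BBSSZ} that for a
partition $\lambda$, the coefficients of $\Q'_\lambda(q)$ on the $\SG_I$ are in
$\N[q]$, so that they should come from a statistic on immaculate tableaux. To
our knowledge, this has remained open.

The dual basis $\SG_I^*$ is better understood. Novelli, Thibon and Toumazet
\cite[Theorem 3.6]{NTT} have proved that $\SG_I^*=\overline{C_I(X)}$, where
$C_I(X)$ is the commutative image of a coefficient of their free Bell
polynomials, and the bar reverses compositions. A closely related dendriform
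formula is due to Grinberg \cite{Gri}. Allen, Hallam and Mason \cite{AHM} have
expanded $\SG_I^*$ positively on the Young quasi-symmetric Schur functions
$\YS_J$.

We shall obtain all these statements from one formula with two parameters. We
first deform the free Bell polynomials, and show that their coefficients
$\overline{C_I(X;t)}$ form the dual basis of the $\Q'_I(t)$ (Theorem
\ref{th:dual}). Our main result (Theorem \ref{th:main}) is then the expansion
\begin{equation}\label{eq:intro}
\overline{C_I(X;t)}=\sum_T \wt(T)\,L_{\ev(T)}(X;q),
\end{equation}
together with its extension to skew shapes. Here, $T$ runs over packed
immaculate tableaux of shape $I$, $\wt(T)$ is an explicit product of a power
of $q$ and of factors $q^\nu-t$, and the $L_J$ are, up to reversal, the
quasi-symmetric Hall-Littlewood functions of Haglund, Luoto, Mason and van
Willigenburg \cite{HLMW}. The theorem of \cite{NTT} is the point $(q,t)=(1,0)$
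of \eqref{eq:intro}, and the positivity theorem of \cite{AHM} is the point
$(0,0)$. On the line $t=0$, the terms indexed by partitions prove the
conjecture of \cite{BBSSZ} (Corollary \ref{cor:conj}), the partition $1^n$
giving back the $q$-Bell polynomials of \cite{NTT}.

The proof combines the Bell recurrence with a Pieri rule for nonsymmetric
Hall-Littlewood polynomials. For $t=0$, this rule is due to Blasiak, Haiman,
Morse, Pun and Seelinger \cite{BHMPS1,BHMPS2}. We include a direct proof.

We then turn to the inverse matrix at $q=t=0$. We prove Conjecture 6.2 of
\cite{AHM}, and we show that the coefficients of $\YS_J$ on the $\SG_I^*$,
expected in \cite[Conjecture 6.1]{AHM} to be $0$ or $\pm1$, are unbounded. In
the last section, the positivity of \eqref{eq:intro} at $t=0$ is extended from
the right combs of \cite{NTT} to a larger family of binary trees.

\section{Free Bell polynomials and creation operators}

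\subsection{Noncommutative Hall-Littlewood functions}

Our notation is mostly that of \cite{NTT}. The ground field is
${\mathbb Q}(q,t)$, and $\chi(\mathcal A)$ is $1$ or $0$ according to whether
the assertion $\mathcal A$ is true or false. For a composition
$I=(i_1,\ldots,i_r)$, we set $\ell(I)=r$, $I'=(i_2,\ldots,i_r)$ and
$\bar I=(i_r,\ldots,i_1)$.

The algebra $\Sym$ of noncommutative symmetric functions has the complete
basis $S^I$ and the ribbon basis $R_I$, dual to the bases $M_I$ and $F_I$ of
$QSym$. The product of $\Sym$ is dual to the coproduct $f\mapsto f(Z,X)$,
where $(Z,X)$ is the alphabet $Z$ followed by $X$. In particular,
$\<S_mG,f\>=\<G,[z^m]f(z,X)\>$. The involution $\overline{F_I}=F_{\bar I}$ acts
in finitely many variables by reversing their order. We define symmetric
functions $g_m$ by
\begin{equation}
\sigma_z((1-t)X)=\prod_i\frac{1-tzx_i}{1-zx_i}=\sum_{m\ge0}g_m(X)z^m,
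\end{equation}
and $g_m=0$ for $m<0$. At $t=0$, $g_m$ is the complete function $h_m$.

Let $f^\perp$ be the operator on $\Sym$ adjoint to multiplication by $f$.
Following \cite{BBSSZ} (see also \cite{AW}), set
\begin{equation}
\BB_m(t)=\sum_{i,j\ge0}(-1)^it^jS_{m+i+j}\,e_i^\perp h_j^\perp,
\qquad
\Q'_I(t)=\BB_{i_1}(t)\cdots\BB_{i_r}(t)(1).
\end{equation}
The immaculate basis is $\SG_I=\Q'_I(0)$. Taking adjoints, we have
\begin{equation}\label{eq:adj}
\<\BB_m(t)G,f\>=\<G,\ [z^m]\,f(z,X)\,\sigma_{1/z}((1-t)X)^{-1}\>,
\end{equation}
and by iteration, for a composition $J$ of length $n$,
\begin{equation}\label{eq:ct}
\<\Q'_J(t),f\>=[x^J]\,f(x_1,\ldots,x_n)\,\Delta(t),
\qquad
\Delta(t)=\prod_{1\le i<j\le n}\frac{1-x_j/x_i}{1-tx_j/x_i},
\end{equation}
where $\Delta(t)$ is expanded in powers of $t$.

\subsection{A deformation of the Bell recurrence}

We regard $\Sym\subset\FQSym$ as algebras of series in words over a totally
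ordered alphabet $A$, the basis element $\G_\sigma$ being the sum of the words
whose standardization is $\sigma$. The left dendriform product is induced by
$u\prec v=\chi(\max v<\max u)\,uv$, and we agree that $a\prec1=a$. The elements
\begin{equation}
\Theta_m(t)=\frac{S_m((1-t)A)}{1-t}=\sum_{k=0}^{m-1}(-t)^kR_{1^k,m-k}
\qquad(m\ge1)
\end{equation}
of \cite{NCSF2} have commutative images $g_m/(1-t)$. Let $Y_1,Y_2,\ldots$ be
noncommuting indeterminates which commute with $A$, and define
\begin{equation}
\B_0(t)=1,\qquad
\B_n(t)=\sum_{m=1}^nY_m\,\Theta_m(t)\prec\B_{n-m}(t)
=\sum_{I\vDash n}Y^IC_I(A;t).
\end{equation}
Thus $C_I=\Theta_{i_1}(t)\prec C_{I'}$. Since $\Theta_m(0)=S_m$, the $\B_n(0)$
are the free Bell polynomials of \cite{NTT}. For example,
\begin{equation}
\begin{split}
\B_2(t)&=Y^2(\G_{12}-t\G_{21})+Y^{11}\G_{21},\\
\B_3(t)&=Y^3(\G_{123}-t\G_{213}-t\G_{312}+t^2\G_{321})\\
&\quad+Y^{21}(\G_{132}+\G_{231}-t\G_{312}-t\G_{321})\\
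&\quad+Y^{12}(\G_{312}-t\G_{321})+Y^{111}\G_{321}.
\end{split}
\end{equation}
We denote by $C_I(X;t)$ the commutative image of $C_I(A;t)$, and write for
short
\begin{equation}
D_I(X)=\overline{C_I(X;t)}.
\end{equation}

\begin{lemma}
Let $I$ be a composition with first part $m$. Then,
\begin{align}
D_I(z,X)-D_I(X)&=\frac{g_m(z,X)-g_m(X)}{1-t}\,D_{I'}(X)\label{eq:rec1}\\
&=\sum_{k=1}^mz^kg_{m-k}(X)\,D_{I'}(X).\label{eq:rec2}
\end{align}
\end{lemma}

\Proof
Take $A$ finite. If its greatest letter occurs in $uv$, then $u\prec v\ne0$
exactly when this letter occurs in $u$ and not in $v$. Taking commutative
images and reversing the variables, we obtain \eqref{eq:rec1}. The second form
follows from $(1-tz)/(1-z)=1+(1-t)\sum_{k\ge1}z^k$.
\qed

\begin{theorem}\label{th:dual}
The $\overline{C_I(X;t)}$ form the dual basis of the $\Q'_I(t)$.
\end{theorem}

\Proof
By \eqref{eq:rec2},
\begin{equation}\label{eq:pos}
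D_I(z,X)=z^{i_1}\sigma_{1/z}((1-t)X)\,D_{I'}(X)
+(\text{terms of degree $\le0$ in $z$}).
\end{equation}
After multiplication by a power series in $1/z$, the last terms are still of
degree $\le0$. Hence, if $I$ and $J$ are compositions of the same positive
integer, \eqref{eq:adj} gives
$\<\Q'_J(t),D_I\>=\chi(j_1=i_1)\<\Q'_{J'}(t),D_{I'}\>$, and we conclude by
induction.
\qed

\begin{note}{\rm
At $t=0$, this is the identity $\SG_I^*=\overline{C_I(X)}$ of
\cite[Theorem 3.6]{NTT}, which is equivalent to \cite[Corollary 4.7]{Gri}.
}
\end{note}

\subsection{Skew functions}

Define $D_{I/H}$ by $D_I(Z,X)=\sum_HD_H(Z)D_{I/H}(X)$. By Theorem
\ref{th:dual}, this means that
\begin{equation}\label{eq:skewdef}
\<\Q'_H(t)\,G,D_I\>=\<G,D_{I/H}\>\qquad(G\in\Sym).
\end{equation}
For $H=(\eta_1,\ldots,\eta_s)$, write $H\subseteq I$ if $s\le r$ and
$\eta_k\le i_k$ for all $k\le s$.

\begin{lemma}\label{lem:skew}
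We have $D_{I/H}=0$ unless $H\subseteq I$, in which case
\begin{equation}
D_{I/H}=g_{i_1-\eta_1}\cdots g_{i_s-\eta_s}\,D_{(i_{s+1},\ldots,i_r)}.
\end{equation}
\end{lemma}

\Proof
For a letter $y$ of a finite alphabet $X$, let
$\pi^X_m(y)=\sum_{k=1}^my^kg_{m-k}(X_{>y})$. Iterating \eqref{eq:rec2}, we find
\begin{equation}
D_I(X)=\sum_{y_1<\cdots<y_r}\pi^X_{i_1}(y_1)\cdots\pi^X_{i_r}(y_r).
\end{equation}
Apply this to $(Z,X)$, and group the terms according to the number $s$ of
letters $y_k$ lying in $Z$. The result follows, since $\pi_m^{(Z,X)}(y)$ is
equal to $\pi_m^X(y)$ for $y\in X$, and to
$\sum_{\eta=1}^m\pi^Z_\eta(y)g_{m-\eta}(X)$ for $y\in Z$.
\qed

\section{Nonsymmetric Hall-Littlewood polynomials}

The material of this section is essentially known, see in particular
\cite{BHMPS1,BHMPS2}. As conventions vary, we derive what we need from the
basic properties of the Hecke algebra. Throughout, $X=(x_1,\ldots,x_n)$.

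\subsection{Hecke operators}

Let $s_i$ exchange $x_i$ and $x_{i+1}$. The Demazure-Lusztig operators
\begin{equation}\label{eq:theta}
\theta_if=qf+\frac{x_i-qx_{i+1}}{x_i-x_{i+1}}\,(s_if-f)
\end{equation}
act on Laurent polynomials, and satisfy the braid relations and
$(\theta_i-q)(\theta_i+1)=0$. Hence $\theta_w$ is defined for any permutation
$w$. The operator $\theta_i$ commutes with multiplication by $s_i$-invariant
functions, $\theta_i(1)=q$, and
\begin{equation}\label{eq:thetay}
\theta_i(x_{i+1}^k)=x_i^k+(1-q)\sum_{0<j<k}x_i^jx_{i+1}^{k-j}\qquad(k\ge1).
\end{equation}
Testing on $1$ and on $x_{i+1}$, one sees that
\begin{equation}\label{eq:txt}
\theta_i\,x_{i+1}\,\theta_i=q\,x_i.
\end{equation}

For $\gamma\in\Z^n$, let $\gamma^-$ and $\gamma^+$ be its nondecreasing and
nonincreasing rearrangements. For $\gamma\in\N^n$, set
$E_\gamma=\theta_wx^{\gamma^-}$, where $w$ is the shortest permutation sending
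$\gamma^-$ to $\gamma$. As usual for minimal coset representatives,
\begin{equation}\label{eq:action}
\theta_iE_\gamma=
\begin{cases}
E_{s_i\gamma}&\text{if $\gamma_i<\gamma_{i+1}$},\\
qE_\gamma&\text{if $\gamma_i=\gamma_{i+1}$},\\
qE_{s_i\gamma}+(q-1)E_\gamma&\text{if $\gamma_i>\gamma_{i+1}$}.
\end{cases}
\end{equation}

Write $\alpha\unlhd\beta$ for the dominance order on $\Z^n$: the total sums are
equal, and each partial sum of $\alpha$ is at most that of $\beta$. The
exponents $\beta$ occurring in $\theta_ix^\alpha$ lie on the segment joining
$\alpha$ to $s_i\alpha$. They satisfy therefore $\beta^+\unlhd\alpha^+$, with
strict inequality at the interior points. Together with \eqref{eq:thetay}, this
shows that
\begin{equation}\label{eq:tri}
E_\gamma=x^\gamma+\sum_{\beta^+\lhd\gamma^+}a_{\gamma\beta}\,x^\beta,
\qquad a_{\gamma\beta}\in\Z[q],
\end{equation}
so that the $E_\gamma$ are a basis of the polynomial ring. At $q=1$, we have
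$\theta_i=s_i$ and $E_\gamma=x^\gamma$.

The operator $\tau$ below is a variant of the Knop-Sahi raising operator
\cite{Kn}. We denote by $\epsilon_j$ the $j$th unit vector.

\begin{lemma}\label{lem:E}
{\rm(i)} For $\gamma\in\N^{n-1}$, $E_{(0,\gamma)}=E_\gamma(x_2,\ldots,x_n)$ and
$E_{(1,\gamma)}=x_1E_{(0,\gamma)}$.

{\rm(ii)} Let $\tau=\theta_1\cdots\theta_{n-1}x_n$. For $\gamma\in\N^n$, set
$\hat\gamma=(\gamma_n+1,\gamma_1,\ldots,\gamma_{n-1})$ and
$a(\gamma)=\#\{i\mid\gamma_i>\gamma_n\}$. Then
$\tau E_\gamma=q^{a(\gamma)}E_{\hat\gamma}$.
\end{lemma}

\Proof
(i) The first equality is clear from the definition. As $x_1$ commutes with
$\theta_2,\ldots,\theta_{n-1}$, it suffices to prove the second one for
nondecreasing $\gamma$. Then $(1,\gamma)$ is obtained from its nondecreasing
rearrangement by moving a $1$ to the left across the zeros, and each step uses
only $\theta_i(x_{i+1})=x_i$.

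(ii) The braid relations give $\tau\theta_i=\theta_{i+1}\tau$ for $i\le n-2$,
so that we can assume that $\gamma_1\le\cdots\le\gamma_{n-1}$. Let
$k=n-a(\gamma)$. Then $E_\gamma=\theta_{n-1}\cdots\theta_kx^{\gamma^-}$, and by
\eqref{eq:txt},
\begin{equation}
\tau E_\gamma=q^{n-k}\,\theta_1\cdots\theta_{k-1}\,x^{\gamma^-+\epsilon_k}.
\end{equation}
The vector $\gamma^-+\epsilon_k$ is nondecreasing, and its $k$th entry
$\gamma_n+1$ is strictly greater than the previous ones. By \eqref{eq:action},
the right-hand side is $q^{n-k}E_{\hat\gamma}$.
\qed

\subsection{Pieri rules}

Write $\gamma\le\delta$ if $\gamma_i\le\delta_i$ for all $i$. In this case, set
\begin{equation}\label{eq:d}
d(\gamma,\delta)=\sum_{i<j}
\bigl|\,[\gamma_i,\delta_i]\cap[\gamma_j+1,\delta_j]\,\bigr|,
\end{equation}
where the brackets denote intervals of integers. Up to conventions, this is the
statistic $d$ of \cite{BHMPS2}.

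\begin{proposition}[\cite{BHMPS1,BHMPS2}]\label{pr:pieri}
Let $\sigma=\prod_{i=1}^n(1-x_i)^{-1}$. For $\gamma\in\N^n$,
\begin{equation}\label{eq:pieri}
\sigma E_\gamma=\sum_{\delta\ge\gamma}q^{d(\gamma,\delta)}E_\delta.
\end{equation}
\end{proposition}

\Proof
Let $U$ be the linear map sending $E_\gamma$ to the right-hand side.

{\it Step 1: two variables $x,y$.} Since $xyE_\gamma=E_{\gamma+(1,1)}$ and $d$
is invariant under translation, we can assume that $\min\gamma=0$. By
\eqref{eq:thetay}, the sum of the $E_\delta$ with $\min\delta=0$ is
$(1-qxy)\sigma$. Hence $U(1)=\sum_\delta q^{\min\delta}E_\delta=\sigma$. For
$k\ge1$, separating the terms $\delta\ge(k,k)$ from the others, we get
\begin{align}
UE_{(0,k)}&=\sum_{\delta_1<k\le\delta_2}x^{\delta_1}y^{\delta_2}+(xy)^k\sigma
=y^k\sigma=\sigma E_{(0,k)},\\
UE_{(k,0)}&=\sum_{\delta_2<k\le\delta_1}E_\delta+q(xy)^k\sigma
=\theta_1\bigl(UE_{(0,k)}\bigr)=\sigma E_{(k,0)}.
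\end{align}
Thus \eqref{eq:pieri} holds for $n=2$, and $U$ then commutes with $\theta_1$.

{\it Step 2: $U$ commutes with each $\theta_k$.} For $\gamma\le\delta$,
\begin{equation}
d(\gamma,\delta)=\sum_{i<j}\sum_{p\ge1}
\bigl(\chi(p\le\delta_i)-\chi(p<\gamma_i)\bigr)
\bigl(\chi(p\le\delta_j)-\chi(p\le\gamma_j)\bigr).
\end{equation}
In this expression, the sum of the terms with $(i,j)\ne(k,k+1)$ is invariant
under $\gamma\mapsto s_k\gamma$, and separately under
$\delta\mapsto s_k\delta$. Hence, the block of $U$ going from the span of
$E_\gamma,E_{s_k\gamma}$ to the span of $E_\delta,E_{s_k\delta}$ is a scalar
multiple of the corresponding block in two variables. By \eqref{eq:action},
$\theta_k$ acts on these spans as it does in two variables, and Step 1 applies.

{\it Step 3: $U$ commutes with $\tau$.} The vectors $\ge\hat\gamma$ are the
$\hat\delta$ with $\delta\ge\gamma$. By Lemma \ref{lem:E}, we have thus to
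check that
\begin{equation}\label{eq:rot}
d(\hat\gamma,\hat\delta)-d(\gamma,\delta)=a(\delta)-a(\gamma).
\end{equation}
Only the pairs $(i,n)$ are affected by the rotation. Let
$N=|[\gamma_i,\delta_i]\cap[\gamma_n+1,\delta_n+1]|$. Such a pair contributes
$N-\chi(\gamma_i\le\delta_n+1\le\delta_i)$ to $d(\gamma,\delta)$, and
$N-\chi(\gamma_n+1\le\gamma_i\le\delta_n+1)$ to $d(\hat\gamma,\hat\delta)$.
Since
\begin{equation}
\begin{split}
\chi(\gamma_i\le\delta_n+1\le\delta_i)
&=\chi(\delta_i>\delta_n)-\chi(\gamma_i>\delta_n+1),\\
\chi(\gamma_n+1\le\gamma_i\le\delta_n+1)
&=\chi(\gamma_i>\gamma_n)-\chi(\gamma_i>\delta_n+1),
\end{split}
\end{equation}
summing over $i<n$ yields \eqref{eq:rot}.

{\it Step 4.} Let $\phi_n=U(1)$. By Step 2, $\theta_i\phi_n=q\phi_n$ for all
$i$, so that $\phi_n$ is symmetric by \eqref{eq:theta}. The space of
polynomials $f$ such that $Uf=\phi_nf$ therefore contains $1$ and is stable
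under $\tau$ and the $\theta_i^{\pm1}$. Every nonzero $\gamma$ has a
rearrangement of the form $\hat\beta$ with $\beta\in\N^n$, so that by induction
on the degree, this space contains all the $E_\gamma$. Now,
$E_{\epsilon_1}=x_1$, and $d(\epsilon_1,\delta)=d(0,\delta)$ when $\delta_1>0$.
Hence, using Lemma \ref{lem:E}(i),
\begin{equation}
x_1\phi_n=\sum_{\delta_1>0}q^{d(0,\delta)}E_\delta
=\phi_n-\phi_{n-1}(x_2,\ldots,x_n),
\end{equation}
and $\phi_n=\sigma$ by induction on $n$.
\qed

\medskip
We shall now add the cells one at a time, in the manner of \cite{FG,Lam}.
Identify $\gamma$ with the set of cells $(p,j)$ such that $1\le p\le\gamma_j$,
and order all cells lexicographically. Define linear operators by
\begin{equation}
u_{(p,j)}E_\gamma=\chi(\gamma_j=p-1)\;
q^{\#\{i<j\,\mid\,\gamma_i=p\}}E_{\gamma+\epsilon_j}.
\end{equation}

\begin{lemma}\label{lem:ribbon}
Multiplication by the commutative image $r_J(X)$ of $R_J$ is the operator
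$\sum u_{b_m}\cdots u_{b_1}$, where the sum is over all words of cells
$b_1\cdots b_m$ with descent composition $J$. In particular, its matrix on the
basis $E_\gamma$ has entries in $\N[q]$.
\end{lemma}

\Proof
Add the cells of $\delta\setminus\gamma$ in increasing order. When $(p,j)$ is
added, a coordinate $i<j$ is equal to $p$ if and only if
$\gamma_i\le p\le\delta_i$. The total exponent of $q$ is thus
$d(\gamma,\delta)$. Since $u_b^2=0$, the case $J=(m)$ is Proposition
\ref{pr:pieri}. Now, realize $\Sym$ over the alphabet of cells. The map
$b_1\cdots b_m\mapsto u_{b_m}\cdots u_{b_1}$ induces an antimorphism on $\Sym$,
as only finitely many words of a given length act nontrivially on a given
$E_\gamma$. It sends each generator $S_m$ to multiplication by $h_m$, hence
each element to multiplication by its commutative image.
\qed

\medskip
For $\gamma\le\delta$, let
\begin{align}
\nu_j(\gamma,\delta)&=\#\{i<j\mid\gamma_i\le\gamma_j<\delta_i\}
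+\#\{i>j\mid\gamma_i<\gamma_j\le\delta_i\},\\
\omega(\gamma,\delta)&=q^{d(\gamma,\delta)}
\prod_{j:\ \gamma_j<\delta_j}\bigl(1-tq^{-\nu_j(\gamma,\delta)}\bigr).
\end{align}
Note that $d$ and $\omega$ are unchanged if we insert or delete a coordinate at
which both $\gamma$ and $\delta$ vanish.

\begin{proposition}\label{pr:pierit}
For $\gamma\in\N^n$ and $m\ge0$,
\begin{equation}\label{eq:pierit}
g_m(X)E_\gamma=\sum_{\delta\ge\gamma,\ |\delta|=|\gamma|+m}
\omega(\gamma,\delta)E_\delta.
\end{equation}
Moreover, $\omega(\gamma,\delta)$ involves no negative power of $q$.
\end{proposition}

\Proof
We have $g_m=\sum_k(-t)^kh_{m-k}e_k$. Call {\it new} the cells of
$\delta\setminus\gamma$. By Lemma \ref{lem:ribbon}, the coefficient of
$E_\delta$ is obtained by choosing a set $V$ of new cells, with weight
$(-t)^{|V|}$, adding them in decreasing order, and then adding the other new
cells in increasing order. The result is nonzero exactly when all cells of $V$
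are of the form $(\gamma_j+1,j)$. The exponent of $q$ is then the nonnegative
integer
\begin{equation}\label{eq:expo}
\sum_{(p,j)\ \text{new}}\ \sum_{i<j}
\Bigl(\chi\bigl((p,i)\to(p,j)\bigr)-\chi\bigl((p+1,i)\to(p,j)\bigr)\Bigr),
\end{equation}
where $b\to b'$ means that $b$ is present when $b'$ is added. For
$V=\emptyset$, this is $d(\gamma,\delta)$.

Only the terms involving two new cells depend on $V$. Of two new cells $b<b'$,
the cell $b'$ is added first if and only if $b'\in V$. Hence, each cell $(p,j)$
of $V$ lowers \eqref{eq:expo} by one for each new cell $(p,i)$ with $i<j$, and
by one for each new cell $(p-1,i)$ with $i>j$. As $p=\gamma_j+1$, there are
$\nu_j(\gamma,\delta)$ such cells. The sum over $V$ is therefore
$\omega(\gamma,\delta)$.
\qed

\begin{note}{\rm
By \cite{BHMPS1}, the matrix coefficients of multiplication by symmetric
functions on the $E_\gamma$ are given by LLT polynomials, and
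\eqref{eq:pierit} amounts to evaluating those at $1-t$. See also \cite{DJL} for
related positivity results.
}
\end{note}

\subsection{Orthogonality}

We need the following case of the orthogonality relations.

\begin{lemma}\label{lem:orth}
If $\lambda\in\Z^n$ is nonincreasing and $\gamma\in\N^n$, then
$[x^\lambda]\,E_\gamma\Delta(q)=\chi(\gamma=\lambda)$.
\end{lemma}

\Proof
Let $(f,g)$ be the constant term in $x$ of $fg\Delta(q)$. Removing from
$\Delta(q)$ the factor indexed by $(i,i+1)$ leaves an $s_i$-invariant series
$\Delta_i$, and by \eqref{eq:theta},
\begin{equation}\label{eq:anti}
\Delta(q)\,(\theta_i-q)f=\Delta_i\,(s_if-f).
\end{equation}
It follows that $(\theta_if,g)=(f,\theta_ig)$. Also,
$(x^\alpha,x^\beta)$ vanishes unless $0\unlhd\alpha+\beta$, and is equal to $1$
if $\alpha+\beta=0$.

Suppose that
$(E_\gamma,x^{-\lambda})=(x^{\gamma^-},\theta_{w^{-1}}x^{-\lambda})$ is nonzero.
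Some exponent $\beta$ of $\theta_{w^{-1}}x^{-\lambda}$ then satisfies
$0\unlhd\gamma^-+\beta$. Since
$\beta\unlhd\beta^+\unlhd(-\lambda)^+=-\lambda^-$, we obtain
$\lambda^-\unlhd\gamma^-$, that is, $\gamma^+\unlhd\lambda$.

We can thus assume that $\gamma^+\unlhd\lambda$. A monomial $x^\alpha$ of
$E_\gamma$ contributing to $(E_\gamma,x^{-\lambda})$ satisfies
$\lambda\unlhd\alpha\unlhd\alpha^+\unlhd\gamma^+\unlhd\lambda$. By
\eqref{eq:tri}, this forces $\alpha=\gamma=\lambda$, in which case the
contribution is $1$.
\qed

\section{Hall-Littlewood expansion of the coefficients}

\subsection{A weight on immaculate tableaux}

Let $H=(\eta_1,\ldots,\eta_s)\subseteq I=(i_1,\ldots,i_r)$, and put $\eta_k=0$
for $k>s$. An {\it immaculate tableau} of shape $I/H$ is a sequence
$T=T_1|\cdots|T_r$ of nondecreasing words over the positive integers (its
rows), such that $T_k$ has length $i_k-\eta_k$, and the first letters of
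$T_{s+1},\ldots,T_r$ are strictly increasing. If $H$ is empty, we say that $T$
has shape $I$. The evaluation $\ev(T)$ records the number of occurrences of
each letter. If the set of letters of $T$ is an initial interval, we say that
$T$ is {\it packed} and regard $\ev(T)$ as a composition.

Let $\gamma^k$ be the evaluation of the word $T_k\cdots T_r$, with
$\gamma^{r+1}=0$, and define
\begin{equation}
\st(T)=\sum_{k=1}^rd(\gamma^{k+1},\gamma^k),\qquad
\wt(T)=\frac1{(1-t)^{r-s}}\prod_{k=1}^r\omega(\gamma^{k+1},\gamma^k).
\end{equation}
If $k>s$ and $j$ is the first letter of $T_k$, then $\gamma^{k+1}_j=0$ and
$\gamma^k_i=0$ for $i<j$, so that $\nu_j(\gamma^{k+1},\gamma^k)=0$. The
denominator therefore cancels, and
\begin{equation}\label{eq:wt}
\wt(T)=q^{\st(T)}\prod_{(k,j)}
\bigl(1-tq^{-\nu_j(\gamma^{k+1},\gamma^k)}\bigr)\ \in\ \N[q,-t],
\end{equation}
where the product is over the pairs such that $j$ occurs in $T_k$, except those
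for which $k>s$ and $j$ is the first letter of $T_k$. Both $\st$ and $\wt$ are
invariant under increasing relabelings of the letters.

\begin{example}{\rm
There are two tableaux of shape $321$ and evaluation $222$. For $T=112|23|3$,
we have $\gamma^3=001$, $\gamma^2=012$ and $\gamma^1=222$. The only nonempty
intersection is $[0,2]\cap[2,2]$, in $d(\gamma^2,\gamma^1)$, so that
$\st(T)=1$. The letter $2$ of the first row has $\nu=1$, and the letter $3$ of
the second row has $\nu=0$. Thus $\wt(T)=(q-t)(1-t)$. For $T=113|22|3$, one
finds $\st(T)=2$ and $\wt(T)=q(q-t)$.
}
\end{example}

\subsection{The expansion}

For a composition $J$, let
\begin{equation}
L_J(x_1,\ldots,x_n;q)=\sum_\gamma E_\gamma,
\end{equation}
the sum being over the $\gamma\in\N^n$ which give $J$ when their zeros are
erased. Up to reversal of the variables and of $J$, these are the
quasi-symmetric Hall-Littlewood polynomials of \cite{HLMW}. They define a basis
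$L_J$ of $QSym$, a fact which will be recovered in the proof below. At $q=1$,
$L_J=M_J$.

\begin{theorem}\label{th:main}
For any composition $I$,
\begin{equation}\label{eq:main}
\overline{C_I(X;t)}=\sum_T\wt(T)\,L_{\ev(T)}(X;q),
\end{equation}
where $T$ runs over packed immaculate tableaux of shape $I$. More generally,
for $H\subseteq I$, the same sum over the shape $I/H$ is equal to $D_{I/H}$. In
particular,
\begin{equation}\label{eq:K}
\SG_I^*=\sum_JK_{IJ}(q)L_J,\qquad K_{IJ}(q)=\sum_Tq^{\st(T)},
\end{equation}
the last sum being over immaculate tableaux of shape $I$ and evaluation $J$.
\end{theorem}

\Proof
Let $X=(x_1,\ldots,x_n)$. We shall prove that
\begin{equation}\label{eq:mainE}
D_{I/H}(X)=\sum_T\wt(T)\,E_{\ev(T)},
\end{equation}
summed over all immaculate tableaux of shape $I/H$ over $\{1,\ldots,n\}$.

Suppose first that $H$ is empty. We argue by induction on $n$, the cases where
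$n=0$ or $I$ is empty being trivial. Let $m=i_1$ and $X'=(x_2,\ldots,x_n)$. By
\eqref{eq:rec1},
\begin{equation}\label{eq:split}
D_I(X)=D_I(X')+\frac{g_m(X)-g_m(X')}{1-t}\,D_{I'}(X').
\end{equation}
By the induction hypothesis and Lemma \ref{lem:E}(i), $D_I(X')$ and
$D_{I'}(X')$ are the sums of $\wt(T)E_{\ev(T)}$ over the tableaux of respective
shapes $I$ and $I'$ which do not contain the letter $1$.

Let $T'$ be such a tableau of shape $I'$, and let $\gamma$ be its evaluation, so
that $\gamma_1=0$. Applying Proposition \ref{pr:pierit} in $X$ and in $X'$, we
see that the terms with $\delta_1=0$ in $g_m(X)E_\gamma$ add up to
$g_m(X')E_\gamma$. Hence,
\begin{equation}
\frac{g_m(X)-g_m(X')}{1-t}\,\wt(T')E_\gamma=
\sum_{\substack{\delta\ge\gamma,\ \delta_1>0\\ |\delta|=|\gamma|+m}}
\frac{\omega(\gamma,\delta)}{1-t}\,\wt(T')\,E_\delta.
\end{equation}
To choose $\delta$ is to choose a nondecreasing word $T_1$ of length $m$
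beginning with $1$, of evaluation $\delta-\gamma$. The corresponding term is
$\wt(T)E_{\ev(T)}$ for $T=T_1|T'$. We obtain in this way each immaculate
tableau of shape $I$ containing $1$ exactly once, since this letter can occur
only in the first row. With \eqref{eq:split}, this proves \eqref{eq:mainE} for
empty $H$.

For general $H$, use Lemma \ref{lem:skew}, and multiply the expansion of
$D_{(i_{s+1},\ldots,i_r)}$ successively by
$g_{i_s-\eta_s},\ldots,g_{i_1-\eta_1}$. By Proposition \ref{pr:pierit}, the
factor $g_{i_k-\eta_k}$ adds an arbitrary nondecreasing row $T_k$, with weight
$\omega(\gamma^{k+1},\gamma^k)$. This proves \eqref{eq:mainE}.

Grouping the tableaux which differ by an increasing relabeling, we obtain the
theorem in $n$ variables, \eqref{eq:K} being the case $t=0$. It remains to let
$n$ vary. If $K_{IJ}\ne0$, then $j_1\le i_1$, with equality only if the first
row is filled with ones, and so on. Thus $J\le I$ in lexicographic order. For
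$J=I$, there is a single tableau, whose $k$th row is filled with $k$, and it
has $\st=0$. The matrix $(K_{IJ})$ is therefore unitriangular and independent
of $n$. Inverting it shows that the $L_J(x_1,\ldots,x_n;q)$ are the
restrictions of a basis of $QSym$, and the identities hold in $QSym$.
\qed

\medskip
In degree $3$, we have $D_{111}=L_{111}$ and
\begin{equation}
\begin{split}
D_{12}&=L_{12}+(q-t)L_{111},\\
D_{21}&=L_{21}+(1-t)L_{12}+(1+q)(q-t)L_{111},\\
D_3&=L_3+(q-t)(L_{21}+L_{12})+(q-t)(q^2-t)L_{111}.
\end{split}
\end{equation}

\begin{example}{\rm
At $t=0$,
\begin{equation}
\begin{split}
\SG_{13}^*&=L_{13}+qL_{121}+qL_{112}+q^3L_{1111},\\
\SG_{22}^*&=L_{22}+L_{13}+qL_{211}+2qL_{121}+2qL_{112}+(q^2+q^3+q^4)L_{1111}.
\end{split}
\end{equation}
The difference $\SG_{22}^*-\SG_{13}^*$ is the Schur function $s_{22}$, and its
coefficients $1$, $q$, $q^2+q^4$ are the classical Kostka-Foulkes polynomials.
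}
\end{example}

\subsection{Immaculate Kostka-Foulkes polynomials}

\begin{theorem}\label{th:HL}
Let $\lambda$ be a partition and $H$ a composition, possibly empty. Then
\begin{equation}\label{eq:HL}
\Q'_H(t)\,\Q'_\lambda(q)=\sum_{I\supseteq H}\ \sum_T\wt(T)\ \Q'_I(t),
\end{equation}
where $T$ runs over immaculate tableaux of shape $I/H$ and evaluation
$\lambda$. In particular, all the coefficients are in $\N[q,-t]$.
\end{theorem}

\Proof
By \eqref{eq:ct} and Lemma \ref{lem:orth} with $n=\ell(\lambda)$, we have
$\<\Q'_\lambda(q),L_J\>=\chi(J=\lambda)$. By Theorem \ref{th:dual} and
\eqref{eq:skewdef}, the coefficient of $\Q'_I(t)$ in the left-hand side is
$\<\Q'_\lambda(q),D_{I/H}\>$. It is thus the coefficient of $L_\lambda$ in
$D_{I/H}$, which is given by Theorem \ref{th:main}.
\qed

\medskip
The first identity below proves the conjecture of \cite{BBSSZ}. The second one
shows that no condition on the first part is needed.

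\begin{corollary}\label{cor:conj}
For any partition $\lambda$,
\begin{equation}\label{eq:conj}
\Q'_\lambda(q)=\sum_IK_{I\lambda}(q)\,\SG_I,\qquad K_{I\lambda}(q)\in\N[q].
\end{equation}
Moreover, for any $m\ge1$,
\begin{equation}
\Q'_{(m,\lambda)}(q)=\sum_{I:\ i_1\ge m}\ \sum_Tq^{\,i_1-m+\st(T)}\ \SG_I,
\end{equation}
where $T$ runs over immaculate tableaux of shape $I/(m)$ and evaluation
$\lambda$.
\end{corollary}

\Proof
For the first identity, take $t=0$ and $H$ empty in \eqref{eq:HL}. Next, by
\eqref{eq:adj} with parameter $q$ and \eqref{eq:pos} at $t=0$,
\begin{equation}\label{eq:first}
\<\BB_m(q)G,\SG_I^*\>
=\<G,[z^m]\,z^{i_1}\sigma_{q/z}(X)\,\SG_{I'}^*\>
=q^{i_1-m}\<G,h_{i_1-m}\SG_{I'}^*\>.
\end{equation}
Take $G=\Q'_\lambda(q)$, and observe that $h_{i_1-m}\SG^*_{I'}$ is $D_{I/(m)}$
at $t=0$.
\qed

\medskip
For example,
\begin{equation}\label{eq:222}
\begin{split}
\Q'_{222}(q)&=\SG_{222}+q\SG_{231}+q^2\SG_{24}+q\SG_{312}+(q+q^2)\SG_{321}\\
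&\quad+(q^2+q^3)\SG_{33}+q^3\SG_{411}+(q^2+q^3+q^4)\SG_{42}\\
&\quad+(q^4+q^5)\SG_{51}+q^6\SG_6.
\end{split}
\end{equation}
Positivity does not extend to all compositions: by \eqref{eq:first} and
\eqref{eq:ct}, the coefficient of $\SG_{221}$ in $\Q'_{113}(q)$ is
$q^3+q^2-q$.

\begin{note}{\rm
The charge of the reading word $T_r\cdots T_1$ cannot replace $\st$. By
\eqref{eq:222}, the tableaux $112|2|33$ and $11|223|3$ must both have weight
$q$. Their reading words are plactically equivalent to the two Young tableaux
of shape $321$ and evaluation $222$, whose charges are $1$ and $2$.
}
\end{note}

\begin{note}{\rm
At $q=1$, \eqref{eq:HL} is an iteration of the right Pieri rule of
\cite{BBSSZ}. At $q=t=0$, it expands $\SG_H\SG_\lambda$, whose positivity is
the Littlewood-Richardson rule of \cite{BBSSZ2}.
}
\end{note}

\begin{example}{\rm
Let $\lambda=1^n$. Then $\st(T)$ counts the pairs $i<j$ such that the index of
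the row of $j$ is at most that of the row of $i$. Hence $\binom n2-\st(T)$ is
the number of inversions of $T_r\cdots T_1$. By \cite[Section 3]{NTT}, the
inversion polynomial of these permutations is the coefficient $c_I(q)$ of $Y^I$
in the $q$-Bell polynomial $B''_n(q)$. The $a$th letter of a row has $\nu=a-1$,
so that
\begin{equation}
\Q'_{1^n}(q)=q^{\binom n2}\sum_{I\vDash n}c_I(q^{-1})
\prod_{k=1}^{\ell(I)}\prod_{a=1}^{i_k-1}(1-tq^{-a})\ \Q'_I(t).
\end{equation}
}
\end{example}

\section{The Young quasi-symmetric Schur basis}

In this section, $q=t=0$. Up to reversal of the variables and of the indices,
the $\theta_i$ are then the operators which generate the Demazure atoms
\cite{Mas}. Hence, $L_J$ is the Young quasi-symmetric Schur function $\YS_J$
\cite{HLMW,LMW}. By \eqref{eq:K}, the coefficient of $\YS_J$ in $\SG_I^*$ is the
number of immaculate tableaux of shape $I$ and evaluation $J$ such that
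$\st(T)=0$. This is another form of the main result of \cite{AHM}. Consider now
the inverse expansion
\begin{equation}
\YS_J=\sum_Ib_{JI}\,\SG_I^*.
\end{equation}

\begin{lemma}\label{lem:b}
We have $b_{JI}=0$ unless $I$ and $J$ have the same length $n$. In this case,
$b_{JI}=[x^I]\,E_J\Delta(0)$.
\end{lemma}

\Proof
Let $T$ be of shape $I$, and suppose that a letter $j$ of $T$ begins no row. Let
$T_k$ be the last row containing $j$, and let $i<j$ be its first letter. Then
$\gamma_i^{k+1}=\gamma_j^{k+1}=0$ and $\gamma_i^k,\gamma_j^k\ge1$, so that the
pair $(i,j)$ contributes to $d(\gamma^{k+1},\gamma^k)$. Hence $K_{IJ}(0)=0$
unless $\ell(I)=\ell(J)$, and the inverse matrix has the same property. The
second assertion is \eqref{eq:ct}, since $L_J=E_J$ in $\ell(J)$ variables.
\qed

\medskip
Conjecture 6.2 of \cite{AHM} is statement (i) below. Conjecture 6.1 predicts
(ii), and that $b_{JI}\in\{-1,0,1\}$, which is disproved by (iii).

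\begin{theorem}
{\rm(i)} If $\lambda$ is a partition with $n$ parts, all distinct, then
\begin{equation}
\YS_\lambda=\sum_w(-1)^{\ell(w)}\,\SG^*_{w\lambda},
\end{equation}
where $w$ runs over the permutations of $\{1,\ldots,n\}$.

{\rm(ii)} The sum $\sum_Ib_{JI}$ is $1$ if $J$ is of the form $(1^{n-1},m)$, and
$0$ for any other nonempty $J$.

{\rm(iii)} The coefficient of $\SG^*_{3175}$ in $\YS_{4264}$ is $2$. Every power
of $2$ occurs among the $b_{JI}$.
\end{theorem}

\Proof
(i) For each $i$, we have $E_\lambda=\theta_iE_{s_i\lambda}$. By \eqref{eq:anti}
at $q=0$, the Laurent polynomial $E_\lambda\Delta(0)$ is therefore
antisymmetric. By Lemma \ref{lem:orth}, its only term with a nonincreasing
exponent is $x^\lambda$. It is thus equal to
$\sum_w(-1)^{\ell(w)}x^{w\lambda}$, and Lemma \ref{lem:b} applies.

(ii) Let $J_0=(1^{n-1},m)$ have the same size and length as $J$. For each $I$ of
this size and length, there is exactly one tableau of shape $I$ and evaluation
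$J_0$, whose $k$th row is $k$ followed by copies of $n$. All the intersections
in \eqref{eq:d} are empty for this tableau, so that $K_{IJ_0}(0)=1$. Hence
$\sum_Ib_{JI}=\sum_Ib_{JI}K_{IJ_0}(0)=\chi(J=J_0)$.

(iii) We have $E_{4264}=\theta_1\theta_3\,x_1^2x_2^4x_3^4x_4^6$, and
$(1-x_{i+1}/x_i)\theta_if=s_if-f$. Hence,
\begin{equation}
E_{4264}\Delta(0)=(x_1^4x_2^2-x_1^2x_2^4)(x_3^6x_4^4-x_3^4x_4^6)
\prod_{i\le2<j}\left(1-\frac{x_j}{x_i}\right).
\end{equation}
The last product can neither raise the exponent of $x_1$ nor lower that of
$x_4$. To obtain $x_1^3x_2x_3^7x_4^5$, we must therefore take the first term of
both binomials, and the monomial $x_3x_4/(x_1x_2)$ of the product, whose
coefficient is $2$.

Finally, let $J$ and $I$ be the concatenations, for $a=0,\ldots,m-1$, of the
blocks obtained by adding $4a$ to all parts of $(4,2,6,4)$ and of $(3,1,7,5)$
respectively. Then $E_J=\theta_1\theta_3\cdots\theta_{4m-1}x^{J^-}$ is a
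product of homogeneous polynomials, one for each block of four variables, each
being a copy of $E_{4264}$ multiplied by the $4a$th power of the product of its
variables. As the blocks of $I$ and $J$ have the same sums, no term $x_j/x_i$
of $\Delta(0)$ joining two different blocks can contribute to the coefficient
of $x^I$. This coefficient thus factors over the blocks, and $b_{JI}=2^m$.
\qed

\section{Other binary trees}

We now let $q$ be generic again. It is shown in \cite{NTT} that $C_I(A;0)$ is
the element $\P_{\mathsf T}$ of the Loday-Ronco algebra $\PBT$ indexed by a
right comb. One can ask for which other trees $\overline{\P_{\mathsf T}(X)}$
has its coefficients on the $L_J$ in $\N[q]$. We shall only give a sufficient
condition.

Let $u\succ v=uv-u\prec v$, and set $a\vee b=(a\succ\G_1)\prec b$, with
$1\succ\G_1=\G_1$. If $\mathsf T$ has left and right subtrees $\mathsf T_1$ and
$\mathsf T_2$, then $\P_{\mathsf T}=\P_{\mathsf T_1}\vee\P_{\mathsf T_2}$, the
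empty tree giving $1$ (see \cite{HNT}). Call {\it hook} the shape of the
decreasing tree of a permutation with descent composition $(a,1^b)$. For such a
tree, $\P_{\mathsf T}=R_{a,1^b}$.

\begin{theorem}
Let $J_1,\ldots,J_r$ be compositions, possibly empty, and let $C(X)$ be the
commutative image of
\begin{equation}
R_{J_1}\vee(R_{J_2}\vee(\cdots\vee(R_{J_r}\vee1)\cdots)).
\end{equation}
Then the coefficients of $\overline{C(X)}$ on the $L_J$ are in $\N[q]$. In
particular, this holds for $\overline{\P_{\mathsf T}(X)}$ whenever the left
subtree of each vertex of the right branch of $\mathsf T$ is empty or a hook.
\end{theorem}

\Proof
Let $f=\overline{C(X)}$, and let $f'$ be the analogous function for
$J_2,\ldots,J_r$. Fix $J$, of length $n$, and set $X=(x_1,\ldots,x_n)$ and
$X'=(x_2,\ldots,x_n)$. The coefficient of $L_J$ in $f$ is that of $E_J$ in
$f(X)$. The words of $a\vee b$ are the $ucv$, where $u$ comes from $a$, $v$
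comes from $b$, and $c$ is a letter such that $\max u\le c$ and $\max v<c$. As
for \eqref{eq:rec1}, it follows that
\begin{equation}
f(X)=f(X')+r_{J_1}(X)\,x_1f'(X').
\end{equation}
By Lemma \ref{lem:E}(i), $f(X')$ involves only the $E_{(0,\gamma)}$, and so does
not contribute to $E_J$. By induction on $r$ and the same lemma, $x_1f'(X')$ is
a combination of the $E_{(1,\gamma)}$ with coefficients in $\N[q]$. We conclude
by Lemma \ref{lem:ribbon}.
\qed

\medskip
The right combs correspond to $R_{J_k}=S_{i_k-1}$. Some hypothesis on the tree
is needed. Indeed, $\G_{2134}$ is a $\P_{\mathsf T}$, for which
$\overline{\P_{\mathsf T}(X)}=F_{31}$, and
$F_{31}(x_1,x_2)=E_{31}+(q-1)E_{22}$.

\end{document}
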